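\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\H{\mathbb H}
\def\R{\mathbb R}
\def\fg{\mathfrak g}
\def\cG{\mathcal G}
\def\oC{\overline{C}}
\def\be{\mathbf e}
\def\Ge{\varepsilon}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\Aut{\operatorname{Aut}}
\def\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Quantization of linear Poisson structures and parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deformation quantization, linear Poisson structures, Feynman
graphs, flat connections}
\subjclass[2020]{Primary: 53D55; Secondary: 17B01, 81T18}

\begin{abstract}
Polyak proved that, for a linear Poisson structure, Kontsevich's star
product stays associative when the angle form is replaced by any 1-form
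on the circle. We give a direct proof which compactifies no
configuration space of more than two points. The trees add up to a flat
connection on the upper half-plane, and the graphs with a cycle to a
gauge invariant function of this connection. Comparing a low horizontal
line with a high one gives the product of two exponentials in closed
form, and associativity can be read off from it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kontsevich's product and arbitrary angle forms}
Kontsevich's star product \cite{Ko} is a sum over graphs. The weight of a
graph is an integral, over the positions of its vertices in the upper
half-plane, of a product of angle forms. Polyak \cite[Theorem 4.1]{Po}
showed that on the dual of a Lie algebra $\fg$ one may use any angle map
and any 1-form $\omega$ on the circle: the product is still associative.

Both proofs compactify the configuration space of every graph with three
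external vertices and apply the Stokes theorem. The boundary faces then
have to be listed and oriented, and each must be matched with a term of
the associator, cancelled by a relation between graphs, or shown to
contribute nothing.

\subsection{Results and plan of the paper}
We prove Polyak's theorem by computing the product. For a linear function
$X\in\fg$ let $\be_X$ be the function $x\mapsto\exp X(x)$. We show that
\begin{equation}\label{eq:main}
\be_X*\be_Y=\exp\bigl(J(hZ)-J(hX)-J(hY)\bigr)\,\be_Z,\qquad
Z=h^{-1}\log(e^{hX}e^{hY}),
\end{equation}
where $J(X)=\sum_{N\ge2}\frac{w_N}{N}\tr(\ad X)^N$ and $w_N$ is the
weight of one particular wheel. So the functions $\exp(J(hX))\be_X$
multiply like the elements of a group, and associativity follows.

There are no boundary strata, relations between graphs or third external
vertex in the argument. Besides calculus with forms and currents, it uses
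B\'ezout's bound once, for the convergence of the weights. It does not
rely on any result of \cite{Ko} or \cite{Po}.

In Section \ref{sec:graphs} we define the product and reduce to the case
in which an edge cannot be much longer than the height of its starting
point. In Section \ref{sec:trees} we sum the trees into a flat connection
$A$. Its holonomy is $e^Xe^Y$ along a low horizontal line and tends to
$e^Z$ along high ones. In Section \ref{sec:wheels} we show that the sum of
the remaining graphs is gauge invariant, so that it can be computed near
the same two lines. Section \ref{sec:quant} contains the theorem and a
comparison of the products for different forms.

\subsection{Related work}
For the standard angle form, \eqref{eq:main} is known as a
\emph{consequence} of associativity: see Kathotia \cite{Ka} for the trees,
Dito \cite{Di} for the series $J$, and Andler, Sahi and Torossian
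\cite{AST} for the exponential form. The independence of the tree part
from $\omega$ is proved in \cite{Po}.

The gauge theory behind our proof is two-dimensional BF theory, the linear
case of the model of Cattaneo and Felder \cite{CF}. The closest precedent
for Section \ref{sec:trees} is the observation of Alekseev and Ilieva
\cite{AI} that the sum of trees in the plane is a flat connection away from
the sources. Cabrera \cite{Ca} relates Kontsevich's trees to solutions of
the field equations on a disc. Section \ref{sec:wheels} is a version of
the usual computation of a one-loop anomaly. The symmetry at the end of
Lemma \ref{lem:cycle} is the case of a triangle of Kontsevich's involution
\cite{Ko2}, which \cite{Po} uses for hidden faces. What we add is the
reduction to short edges and the comparison of two horizontal lines, which
turn these ideas into a proof of associativity. Like that of \cite{Po}, it
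applies only to linear structures.

\section{Graphs, operators and weights}\label{sec:graphs}

\subsection{Graphs and operators}
Let $\{f_1,f_2\}=\sum\alpha^{ij}\partial_if_1\partial_jf_2$ be a linear
Poisson bracket on an open subset of $\R^d$, and let $\fg$ be the Lie
algebra of linear functions.

A graph $G\in\cG_n$ has internal vertices $v_1,\dots,v_n$ and two external
vertices, called $0$ and $1$. Its edges are oriented. An ordered pair of
edges starts at each internal vertex, and there are no other edges. No edge
ends where it starts, and at most one edge ends at each internal vertex.

To define $B_G(f_1,f_2)$, give each edge an index. Place $f_1$ and $f_2$ at
$0$ and $1$, and place $\alpha^{ij}$ at an internal vertex whose outgoing
edges have indices $i,j$. An edge with index $i$ applies $\partial_i$ to the
function at its end. Multiply, and sum over all indices.

\subsection{Pairs of points and propagators}
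Let $\H$ be the upper half-plane. A pair of distinct points $p\in\H$,
$q\in\H\cup\R$ is determined, up to real translations and dilations, by
\[
\vartheta=\arg(q-p),\qquad r=\frac{|q-p|}{|q-p|+\Im p}.
\]
The compactified space of pairs is
\[
\oC=\{(\vartheta,r)\in S^1\times[0,1]:\ 1-r+r\sin\vartheta\ge0\}.
\]
Its boundary contains the circle $s=\{r=0\}$ and the arc $S=\{r=1\}$.

A \emph{propagator} is a smooth closed 1-form $\theta$ on $\oC$ such that
$\int_s\theta=1$ and the pull-back of $\theta$ to $S$ is zero. We write
$\theta(p,q)$ for its pull-back to the space of pairs. An angle map in the
sense of \cite{Po} is a map $a:\oC\to S^1$, understood to be smooth, which
identifies $s$ with $S^1$ and sends $S$ to a point. So $a^*\omega$ is a
propagator for every angle map $a$ and every 1-form $\omega$ with
$\int_{S^1}\omega=1$.

\subsection{Weights and the star product}
Put the external vertices at $0,1\in\R$ and $v_i$ at $p_i\in\H$. If the two
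edges starting at $p_i$ end at $q_i$ and $q_i'$, set
\[
W_G=\int_{\H^n}\bigwedge_{i=1}^n\theta(p_i,q_i)\wedge\theta(p_i,q_i'),
\qquad
f_1*f_2=\sum_{n\ge0}\frac{h^n}{2^nn!}\sum_{G\in\cG_n}W_GB_G(f_1,f_2).
\]
Graphs with parallel edges have weight zero. The term $W_GB_G$ does not
depend on the numbering of the vertices or the order of the edges.
Collecting equal terms gives $\sum h^nW_GB_G/|\Aut G|$, which for
$\theta=a^*\omega$ is the product of \cite[\S\S3.8, 4.1]{Po}.

\begin{lem}\label{lem:conv}
If $\theta=b\,d\vartheta+b'\,dr$ with $|b|,|b'|\le M$, then the integrand of
$W_G$ is bounded by $M^{2n}$ times an integrable function depending only on
$G$.
\end{lem}
\begin{proof}
Expand the product. Each term is a coefficient of size at most $M^{2n}$
times the Jacobian of a map with $2n$ components, each of the form
$\vartheta$ or $r$. The target has finite volume, so it suffices to bound
the number of regular preimages of a point. The conditions
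$\vartheta=\vartheta_0$ and $r=r_0$ imply
\[
\Im\bigl(e^{-i\vartheta_0}(q-p)\bigr)=0\quad\text{and}\quad
(1-r_0)^2|q-p|^2-r_0^2(\Im p)^2=0
\]
respectively, and at such points the differentials of the left sides are
nonzero multiples of $d\vartheta$ and $dr$. So a regular preimage is a
nondegenerate solution of $2n$ equations of degree at most two in $2n$
unknowns. By B\'ezout's bound there are at most $4^n$ of these.
\end{proof}

\subsection{Tame propagators}
Call $\theta$ \emph{tame} if for some constant $\kappa$ and some 1-form
$\omega_0$ on $S^1$
\begin{equation}\label{eq:tame}
\theta(p,q)=
\begin{cases}
0,&|q-p|>\kappa\Im p,\\
\omega_0(\arg(q-p)),&|q-p|<\kappa^{-1}\Im p.
\end{cases}
\end{equation}
Fix a smooth function $\sigma:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and
to $1$ on $[2,\infty)$.

\begin{lem}\label{lem:tame}
For every propagator $\theta$ there are tame propagators $\theta^{(m)}$ with
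$W_G(\theta^{(m)})\to W_G(\theta)$ for all $G$.
\end{lem}
\begin{proof}
Let $\omega_0=\theta|_s$. On the annulus $r\le1/3$ write
$\theta=\omega_0(\vartheta)+d\psi$ with $\psi|_s=0$. On the contractible set
$r\ge2/3$ write $\theta=d\psi$ with $\psi|_S=0$. In both regions
$\psi=O(\rho)$, where $\rho=r(1-r)$. For large $m$, replacing $\psi$ by
$\sigma(m\rho)\psi$ gives a tame propagator. Its coefficients are bounded
uniformly in $m$, because $m\psi\sigma'(m\rho)=O(1)$. At a point with
$0<r<1$ it eventually equals $\theta$. Now use Lemma \ref{lem:conv} and
dominated convergence.
\end{proof}

\subsection{The product of two exponentials}
Delete the external vertices of $G$. In a component of what is left, follow
the incoming edges backwards. One either stops at a root or enters an
oriented cycle. So each component is a rooted \emph{tree} or a
\emph{wheel}, that is, an oriented cycle of length $N\ge2$ with a branch
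growing from each of its vertices. A branch is an edge ending at $0$, at $1$,
or at the root of a subtree.

The function $B_G(\be_X,\be_Y)/\be_{X+Y}$ is a product over the components.
A tree contributes the Lie monomial obtained by putting $X$ on the edges
ending at $0$, $Y$ on those ending at $1$, and a bracket at each vertex. A
wheel whose branches give $U_1,\dots,U_N$ contributes
$\tr(\ad U_1\cdots\ad U_N)$, if at each vertex of the cycle the branch is the
first edge. The weight is also a product over the components. Hence the sum
over all graphs is the exponential of the sum over the connected ones:
\begin{equation}\label{eq:exp}
\be_X*\be_Y=\exp(L)\,\be_Z,\qquad Z=X+Y+\text{(trees)},\qquad
L=\text{(wheels)}.
\end{equation}

A tree with $n$ vertices has degree $n+1$ in $X,Y$, and a wheel has degree
$n$. So we may put $h=1$ and work degree by degree. In Sections
\ref{sec:trees} and \ref{sec:wheels} the propagator is tame, and forms take
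values in the algebra $\R\langle\!\langle X,Y\rangle\!\rangle$ of
noncommutative power series. The trace of a word is the trace of the
corresponding product of $\ad X$ and $\ad Y$. \emph{Statements about
supports, estimates and limits refer to each degree separately, with
constants depending on the degree.}

\section{Trees and a flat connection}\label{sec:trees}

\subsection{Integrating out one vertex}
Let $k(p,q)$ be the 1-form in $p$ obtained from $\theta(p,q)$ by fixing $q$.
Put $\theta_0=k(\cdot,0)$ and $\theta_1=k(\cdot,1)$. For a 2-form $\beta$ on
$\H$ let
\[
P\beta(p)=\int_{q\in\H}k(p,q)\,\beta(q).
\]
A \emph{truncated cone} is a set of the form $\{1+|p|\le c\Im p\}$.

\begin{lem}\label{lem:P}
Let $\beta$ be smooth, supported in a truncated cone, and $O(|p|^{-5/2})$.
Then $P\beta$ is smooth, supported in a truncated cone, and
\[
dP\beta=\beta,\qquad P\beta=\theta_0\int_\H\beta+O(|p|^{-3/2}).
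\]
Also $\theta_0=O(|p|^{-1})$, and $\theta_1=\theta_0+O(|p|^{-2})$ as
$p\to\infty$.
\end{lem}
\begin{proof}
The claim about the support follows from \eqref{eq:tame}. Near the diagonal
$k$ is a locally integrable convolution kernel, and elsewhere it is smooth,
so $P\beta$ is smooth. The form $k(\cdot,q)$ is closed off $q$ and has period
$1$ around $q$. By Green's formula its differential is the delta form at
$q$, so $dP\beta=\beta$.

The coefficients of $k$ are homogeneous of degree $-1$, and
$|k(p,q)|\le C/|p-q|$ by \eqref{eq:tame} and invariance. On the set $|p|=1$,
$|q|\le1/2$ the kernel is smooth and vanishes for small $\Im p$, so there
$|k(p,q)-k(p,0)|\le C|q|$. These two bounds give the claims about $\theta_0$
and $\theta_1$. They also show that
\[
\int_\H|k(p,q)-k(p,0)|\,|q|^{-5/2}\,d^2q
\]
is bounded for $|p|=1$. By homogeneity it is $O(|p|^{-3/2})$.
\end{proof}

\subsection{The sum of trees}
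Define a 1-form $A$ on $\H$, by induction on the degree in $X,Y$, by
\begin{equation}\label{eq:A}
A=X\theta_0+Y\theta_1+P(A\wedge A).
\end{equation}

\begin{prop}\label{prop:A}
The form $A$ is well defined and smooth. Moreover,
\begin{enumerate}
\item[(a)] $dA=A\wedge A$;
\item[(b)] $A-X\theta_0-Y\theta_1$ is supported in a truncated cone;
\item[(c)] $A=Z\theta_0+O(|p|^{-3/2})$ as $p\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
We first argue with $X+Y+\int_\H A\wedge A$ in place of $Z$. Degree one is
covered by Lemma \ref{lem:P}. Suppose that the claims hold below a given
degree. We have $\theta_0\wedge\theta_0=\theta_1\wedge\theta_1=0$, and
$\theta_0\wedge\theta_1$ is supported in a truncated cone by \eqref{eq:tame}.
So in the given degree $A\wedge A$ is supported in a truncated cone by (b),
and is $O(|p|^{-5/2})$ by (c). Lemma \ref{lem:P} completes the induction.

Since $A\wedge A=\frac12[A,A]$, iterating \eqref{eq:A} expands $A$ as a sum
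over all branches, and $\int_\H A\wedge A$ as a sum over all trees. A tree
with $n$ vertices and ordered pairs of edges occurs once, with the factor
$2^{-n}$, and it has $n!$ numberings. Its coefficient is $W_G$, integrated
from the leaves to the root, as Lemma \ref{lem:conv} and Fubini's theorem
allow. Only the part $k$ of $\theta$ matters on an edge entering a subtree,
because the edges starting in the subtree already give a form of top degree
in its vertices. Thus $X+Y+\int_\H A\wedge A=Z$.
\end{proof}

\subsection{Parallel transport}
The form $\theta_0$ is pulled back by $\arg p$ and is supported in the cone
$|p|\le\kappa\Im p$. Write $\theta_0=d\phi$, where $\phi$ is a function of
$\arg p$ vanishing to the right of this cone. To the left of it $\phi=1$.
Indeed, by Green's formula the integral of $k(\cdot,q)$ from right to left
along a horizontal line above $q\in\H$ is $1$, and we may let $q\to0$.

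The form $A$ is flat and is supported in a set $\{|p|\le1+c\Im p\}$. So there
is a unique function $g$ on $\H$ with
\[
dg=Ag,\qquad g=1\ \text{ to the right of this set}.
\]
On each horizontal line $g$ is given by iterated integrals of $A$.

At small heights $A=X\theta_0+Y\theta_1$, and the two terms have disjoint
supports. Therefore
\begin{equation}\label{eq:low}
g(p)=e^{\phi(p)X}e^{\phi(p-1)Y}\qquad\text{for small }\Im p.
\end{equation}
Now let $A_R$ and $g_R$ be the pull-backs of $A$ and $g$ under $p\mapsto Rp$.
On any strip $y_1\le\Im p\le y_2$ with $y_1>0$, the forms $A_R$, $R\ge1$,
vanish outside a fixed compact set. By Proposition \ref{prop:A}(c), uniformly
on the strip,
\begin{equation}\label{eq:high}
A_R\to Z\,d\phi,\qquad\text{and hence}\qquad g_R\to e^{\phi Z}
\qquad(R\to\infty).
\end{equation}
To the left of the support of $A$ the function $g$ is constant. Computing
this constant from \eqref{eq:low} and from \eqref{eq:high}, we obtain

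\begin{prop}\label{prop:Z}
$e^Z=e^Xe^Y$.
\end{prop}

\section{Wheels}\label{sec:wheels}

\subsection{The sum of wheels}
Write $\theta_{ij}=\theta(p_i,p_j)$ and
$\Theta_N=\theta_{12}\theta_{23}\cdots\theta_{N1}$, omitting wedge signs. For
$N\ge2$ and forms $\eta_1,\dots,\eta_N$ on $\H$ of total degree $N$, put
\[
\langle\eta_1,\dots,\eta_N\rangle_N=\int_{\H^N}\tr\bigl(
\eta_1(p_1)\,\theta_{12}\,\eta_2(p_2)\,\theta_{23}\cdots
\eta_N(p_N)\,\theta_{N1}\bigr).
\]
For 1-forms this is cyclically symmetric. Summing over the branches of a
wheel gives
\begin{equation}\label{eq:L}
L=\sum_{N\ge2}\frac1N\langle A,\dots,A\rangle_N .
\end{equation}
Here the two orders of the edges at a vertex of the cycle cancel its factor
$1/2$, and $1/N$ compensates for the choice of the first vertex. By Lemma
\ref{lem:conv} and Fubini's theorem, each choice of branches contributes an
absolutely convergent integral.

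A cycle of tame propagators is \emph{local}: on the support of $\Theta_N$ we
have $\Im p_{i+1}\le(\kappa+1)\Im p_i$ all around the cycle, so the heights of
the points $p_i$ are comparable and $|p_i-p_1|=O(\Im p_1)$.

\subsection{The differential of a cycle}
Let $\delta_{ij}$ be the current of integration over $\{p_i=p_j\}$, with the
complex orientation. By \eqref{eq:tame} and Green's formula,
$d\theta_{ij}=\delta_{ij}$.

\begin{lem}\label{lem:cycle}
The form $\Theta_2$ is smooth and closed. For $N\ge3$ the form $\Theta_N$ is
locally integrable on $\H^N$ and obeys the Leibniz rule
\[
d\Theta_N=\sum_{i=1}^N(-1)^{i-1}\,
\theta_{12}\cdots\delta_{i,i+1}\cdots\theta_{N1}.
\]
In the $i$-th term the remaining factors are restricted to $\{p_i=p_{i+1}\}$,
where they form $\Theta_{N-1}$.
\end{lem}
\begin{proof}
Near the diagonal both factors of $\Theta_2$ are pulled back from the same
circle, so $\Theta_2=0$ there.

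Let $N\ge3$, and put $u_i=p_{i+1}-p_i$, with indices modulo $N$. At a point
where $u=(u_1,\dots,u_N)\ne0$, those $u_i$ which vanish are independent
coordinates. Nearby, $\Theta_N$ is the product of a smooth closed form and of
forms $\omega_0(\arg u_i)$ in separate variables. So both claims hold away
from $u=0$.

Near $u=0$ we have $\Theta_N=\bigwedge_i\omega_0(\arg u_i)$. This is a
dilation invariant $N$-form on the space $V=\{\sum u_i=0\}$ of real dimension
$2N-2$. Its $L^1$ norm on the shell $\Ge\le|u|\le2\Ge$ is therefore
$O(\Ge^{N-2})$, which proves local integrability. Multiply a test form by
$\tau_\Ge=\sigma(|u|/\Ge)$, apply the formula, and let $\Ge\to0$. It remains
to check that $d\tau_\Ge\wedge\Theta_N\to0$ as a current.

The $L^1$ norm of this form on $V$ is $O(\Ge^{N-3})$, which settles $N\ge4$.
For $N=3$ it is a top form on $V$, of bounded norm, whose support shrinks to
the origin. So it is enough that its integral be zero. And it is: exchanging
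$u_1$ and $u_2$ preserves $\tau_\Ge$ and the complex orientation of $V$, and
changes the sign of $\Theta_3$.
\end{proof}

\subsection{Gauge invariance}
For a 1-form $\eta$ and a function $\xi$ put
\[
\Lambda(\eta)=\sum_{N\ge2}\langle\eta,A,\dots,A\rangle_N,\qquad
D\xi=d\xi+\xi A-A\xi .
\]

\begin{lem}\label{lem:gauge}
If $\xi$ is smooth and vanishes outside a strip $0<y_1\le\Im p\le y_2$, then
$\Lambda(D\xi)=0$.
\end{lem}
\begin{proof}
The form $\tr\bigl(\xi(p_1)\theta_{12}A(p_2)\theta_{23}\cdots
A(p_N)\theta_{N1}\bigr)$ has compact support in $\H^N$, by locality and the
bound on the support of $A$. So its differential has integral zero. By Lemma
\ref{lem:cycle} this reads
\begin{align*}
0={}&\langle d\xi,A,\dots,A\rangle_N
-\sum_{i=2}^{N}\langle\xi,A,\dots,dA,\dots,A\rangle_N\\
&+\langle\xi A-A\xi,A,\dots,A\rangle_{N-1}
+\sum_{i=2}^{N-1}\langle\xi,A,\dots,A\wedge A,\dots,A\rangle_{N-1},
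\end{align*}
where $dA$ and $A\wedge A$ stand in the $i$-th place, and the second line is
absent for $N=2$. The term $\xi A$ comes from $\delta_{12}$. The term $-A\xi$
comes from $\delta_{N1}$, after the last $A$ is moved to the front past a form
of odd degree. Add these identities for all $N\ge2$. The sums over $i$ cancel,
since $dA=A\wedge A$.
\end{proof}

\subsection{Computing the wheels}
Let $w_N$ be the weight of the wheel with $N$ vertices and spokes
$\theta_0,\theta_1,\dots,\theta_1$:
\[
w_N=\int_{\H^N}\theta_0(p_1)\,\theta_{12}\,\theta_1(p_2)\,\theta_{23}\cdots
\theta_1(p_N)\,\theta_{N1},\qquad J(X)=\sum_{N\ge2}\frac{w_N}N\tr X^N .
\]

\begin{prop}\label{prop:L}
$L=J(Z)-J(X)-J(Y)$.
\end{prop}
\begin{proof}
Let a dot denote the derivation which multiplies each word by its degree in
$X$, and put $\xi=\dot gg^{-1}$. From $A=dg\,g^{-1}$ we get $\dot A=D\xi$, and
from \eqref{eq:L} we get $\dot L=\Lambda(\dot A)$. Put
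$\sigma_y(p)=\sigma(\Im p/y)$. Lemma \ref{lem:gauge}, applied to
$(\sigma_\Ge-\sigma_R)\xi$, gives
\begin{equation}\label{eq:ends}
\Lambda\bigl((\sigma_\Ge-\sigma_R)\dot A\bigr)=
\Lambda(\xi\,d\sigma_R)-\Lambda(\xi\,d\sigma_\Ge).
\end{equation}
Let $\Ge\to0$ and $R\to\infty$. The left side tends to $\dot L$ by dominated
convergence. Both terms on the right will be expressed through the numbers
\[
c_N=\int_{\H^N}(\phi\,d\sigma_1)(p_1)\,\theta_{12}\,\theta_0(p_2)\,
\theta_{23}\cdots\theta_0(p_N)\,\theta_{N1}.
\]

\emph{The low line.} For small $\Ge$, locality confines the integrand of
$\Lambda(\xi\,d\sigma_\Ge)$ to configurations with all points near $0$ or all
points near $1$. By \eqref{eq:low} we have $\xi=\phi X$, which vanishes near
$1$. Near $0$ we have $A=X\theta_0$. Rescaling by $\Ge$, we find
$\Lambda(\xi\,d\sigma_\Ge)=\sum_Nc_N\tr X^N$.

\emph{The high line.} After rescaling by $R$, the $N$-th integrand of
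$\Lambda(\xi\,d\sigma_R)$ is supported in a fixed compact subset of $\H^N$,
where $\Theta_N$ is integrable. By \eqref{eq:high}, $A$ and $\xi$ converge
there uniformly to $Z\theta_0$ and $(e^{\phi Z})^{\textstyle\cdot}e^{-\phi Z}$.
Since the trace is cyclic,
\[
\tr\bigl((e^{\phi Z})^{\textstyle\cdot}e^{-\phi Z}Z^{N-1}\bigr)
=\phi\,\tr(\dot ZZ^{N-1}).
\]
Hence $\Lambda(\xi\,d\sigma_R)\to\sum_Nc_N\tr(\dot ZZ^{N-1})$.

Thus \eqref{eq:ends} says that $L-\sum_N\frac{c_N}N(\tr Z^N-\tr X^N)$ is killed
by the dot, so does not depend on $X$. For $X=0$ we have $A=Y\theta_1$ and
$Z=Y$. Then $L=0$, since each integrand in \eqref{eq:L} is a top form all of
whose factors vanish on the vector field of dilations about $1$. We conclude
that
\[
L=\sum_{N\ge2}\frac{c_N}N\bigl(\tr Z^N-\tr X^N-\tr Y^N\bigr).
\]
The numbers $c_N$ do not depend on $\fg$. To find them, take the nonabelian
two-dimensional Lie algebra, an element $Y$ with $\tr(\ad Y)^N=1$ for all
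$N\ge1$, and $X=tY$. Then $A=Y(t\theta_0+\theta_1)$ and $Z=(1+t)Y$. Comparing
the terms of degree $N$ linear in $t$ with those of \eqref{eq:L} gives
$c_N=w_N$.
\end{proof}

\section{Quantization of linear Poisson structures}\label{sec:quant}

\subsection{Associativity}
We restore $h$ and return to arbitrary propagators.

\begin{thm}\label{thm:main}
For every linear Poisson structure and every propagator, the product $*$
satisfies \eqref{eq:main} and is associative. In particular this holds for
$\theta=a^*\omega$, where $a$ is any angle map and $\omega$ is any 1-form on
$S^1$ with integral $1$.
\end{thm}
\begin{proof}
For a tame propagator, \eqref{eq:main} follows from \eqref{eq:exp} and
Propositions \ref{prop:Z} and \ref{prop:L}. In each degree these propositions
are linear relations between finitely many weights. By Lemma \ref{lem:tame}
they hold for every propagator, and so does \eqref{eq:main}.

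After division by $\be_{X+Y}$, each order of \eqref{eq:main} in $h$ is
polynomial in $X$ and $Y$. So the formula remains valid for
$X,Y\in\fg[[h]]$. Put $E_X=\exp(J(hX))\,\be_X$. Then
\[
E_X*E_Y=E_{h^{-1}\log(e^{hX}e^{hY})},
\]
and hence both $(E_X*E_Y)*E_T$ and $E_X*(E_Y*E_T)$ equal
$E_{h^{-1}\log(e^{hX}e^{hY}e^{hT})}$. Each coefficient of the associator is thus
a tridifferential operator which vanishes on all triples $\be_X,\be_Y,\be_T$.
Its symbol is zero, so the operator is zero.
\end{proof}

\begin{rem}
Associativity does not depend on the normalization of $\omega$. Multiplying
$\omega$ by $c$ only replaces $h$ by $c^2h$, and the case $\int\omega=0$ follows
by continuity from $\omega+t\,d\vartheta$.
\end{rem}

\subsection{Comparison of star products}
Gutt's product \cite{Gu} is the one for which
$\be_X*_{\mathrm G}\be_Y=\be_Z$, with $Z$ as in \eqref{eq:main}. By Proposition
\ref{prop:Z} and Lemma \ref{lem:tame}, the trees give this product for every
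propagator, as was shown in \cite[\S4.3]{Po}.

Formula \eqref{eq:main} also describes the graphs with cycles. Let $Q$ be the
series of constant coefficient operators with $Q\be_X=E_X$. Then
\[
Qf_1*Qf_2=Q(f_1*_{\mathrm G}f_2).
\]
So Dito's equivalence \cite{Di} holds for every propagator, and the product
depends on $a$ and $\omega$ only through the numbers $w_2,w_3,\dots$.

\subsection{Example}
The part of \eqref{eq:main} which is bilinear in $X$ and $Y$ is
\[
X*Y=XY+\tfrac h2[X,Y]+h^2w_2\tr(\ad X\ad Y).
\]
For the hyperbolic angle and the uniform form, $w_2=-1/24$ by \cite{Di}. If
instead $\omega$ is supported on the directions pointing downwards, then every
edge descends. All the $w_N$ vanish, and we get Gutt's product, as in
\cite[\S4.5]{Po}.

\end{document}
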